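\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\xrightarrow{d}}

\title{GMM estimation of supOU processes and supOU stochastic volatility models under short and long memory}
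\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample autocovariances of a L\'evy-driven mixed moving average process are shown to be asymptotically normal as soon as the series defining their asymptotic variance converges. We then study the Generalized Method of Moments estimator of the supOU process and of the supOU stochastic volatility model, with a Gamma distributed mean reversion rate of any shape $\alpha>1$. Both models are identifiable from two lags. The estimator is asymptotically normal at rate $\sqrt N$ if $\alpha>2$ and the fourth moment is finite, and for almost every weight matrix both conditions are necessary. For $1<\alpha<2$ and jumps with a finite fourth moment, the variance and memory parameters are estimated at rate $N^{1-1/\alpha}$ with an $\alpha$-stable limit. A weight matrix with one explicit null vector makes the estimators of these parameters asymptotically normal at rate $\sqrt N$ for every $\alpha>1$.
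\end{abstract}

\section{Introduction}

A mixed moving average (MMA) process is obtained by integrating a family of deterministic kernels, indexed by a random parameter, against a L\'evy basis $\Lambda$. Such processes combine non-Gaussian marginal distributions with a wide range of correlation structures. The best known example is the supOU process \cite{BN01,BNS11},
\[
X_t=\int_0^\infty\int_{-\infty}^t e^{-a(t-s)}\,\Lambda(da,ds),
\]
whose mean reversion rate $a$ has a distribution $\pi$. If $\pi$ is the Gamma distribution with shape $\alpha>1$ and scale $b$, the autocorrelation at lag $k$ is $(1+bk)^{1-\alpha}$. It is summable for $\alpha>2$, and the process has long memory for $1<\alpha\le2$. A non-negative supOU process can serve as the volatility of a log-price $\int_0^t\sqrt{X_s}\,dW_s$, which gives the supOU stochastic volatility (SV) model \cite{BNS13}.

Let $\mu$ and $\sigma^2$ be the mean and variance of the underlying L\'evy process. Stelzer, Tosstorff and Wittlinger \cite{STW15} proposed to estimate $\theta=(\mu,\sigma^2,\alpha,b)$ by the Generalized Method of Moments (GMM), using moments up to a lag $m$. Curato and Stelzer \cite{CS19} proved the asymptotic normality of this estimator by weak dependence methods. They require a moment of order $4+\delta$ and
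\begin{equation}\label{old}
\alpha-1>\Big(1+\frac1\delta\Big)\frac{6+2\delta}{2+\delta}\quad\text{(supOU)},\qquad
\alpha-1>\Big(1+\frac1\delta\Big)\frac{6+2\delta}{\delta}\quad\text{(supOU SV)},
\end{equation}
the first bound being halved in the finite variation case. In the SV model this means $\alpha>17$ if five moments exist, and $\alpha>3$ if all moments exist. They also assume that the asymptotic covariance matrix of the moments is positive definite and, in the SV model, that finitely many lags identify $\theta$. Both \cite{STW15} and \cite{CS19} leave this identifiability open. Mehta and Veraart \cite{MV25} extend the approach to graph supOU processes with short memory, and state the long memory case as an open problem in their Remark 3.7.

We treat both univariate models in the whole range $\alpha>1$. First, we prove that $m=2$ lags identify $\theta$. Second, we replace \eqref{old} by $\alpha>2$ and a finite fourth moment, we prove positive definiteness, and we show that neither condition can be weakened (Theorem \ref{short}). Third, we find the limit laws for $\alpha\le2$ and for heavy-tailed jumps (Theorems \ref{long} and \ref{gauss}). With a finite fourth moment and a generic weight matrix, the estimator of $(\sigma^2,\alpha,b)$ behaves as follows.
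\begin{center}
\begin{tabular}{|lll|lll|}
\hline
\multicolumn{3}{|c|}{$\Lambda$ has jumps}&\multicolumn{3}{c|}{$\Lambda$ is Gaussian}\\
\hline
$\alpha>2$&$N^{1/2}$&normal&$\alpha>3/2$&$N^{1/2}$&normal\\
$\alpha=2$&$(N/\log N)^{1/2}$&normal&$\alpha=3/2$&$(N/\log N)^{1/2}$&normal\\
$\alpha<2$&$N^{1-1/\alpha}$&$\alpha$-stable&$\alpha<3/2$&$N^{\alpha-1}$&Rosenblatt type\\
\hline
\end{tabular}
\end{center}
Finally, we show that the slow rates can be avoided. They come from an error common to all lags. If $m\ge3$ and the weight matrix annihilates this error, the estimator of $(\sigma^2,\alpha,b)$ is asymptotically normal at rate $\sqrt N$ for every $\alpha>1$ (Theorem \ref{all}).

The proofs do not use dependence coefficients. We split a product of two stochastic integrals into a double integral, in the sense of It\^o \cite{I56}, and a compensated sum of squared jumps. For general MMA processes this gives a central limit theorem that extends those of Hannan \cite{H76} for linear processes and of Cohen and Lindner \cite{CL13} for L\'evy-driven moving averages; see \cite{V23} for periodic trawl processes. Identifiability follows from a sign change argument of the kind used for Chebyshev systems \cite{KS66}.

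Under long memory, linear statistics of these processes are well understood. Their Gaussian and stable limits are derived in \cite{PPS14} for aggregated AR(1) processes, in \cite{GLT19} for integrated supOU processes and in \cite{GM26} for integrated MMA processes. Our statements on the sample mean alone for $\alpha\ne2$ are discrete-time versions of these results. Sample autocovariances under long memory have been studied for linear processes \cite{Ho96,HK08}, for L\'evy-driven moving averages \cite{Sp15} and for panels of random-coefficient AR(1) processes \cite{LPPS19}. The separation of diagonal and off-diagonal terms is familiar from this literature, and \cite{LPPS19} also obtains stable limits caused by a mixing distribution. Differencing is a classical remedy for long memory, used for instance in \cite{CL13,SV22}. Here we must show in addition that it does not destroy identifiability.

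Section \ref{s2} introduces MMA processes and the product decomposition. In Section \ref{s3} its terms are approximated by finitely dependent sequences. Sections \ref{s4} and \ref{s5} contain the central limit theorems for MMA processes and MMA SV models. Section \ref{s6} is devoted to the GMM estimators.

\section{L\'evy bases and products of mixed moving averages}\label{s2}

Let $\pi$ be a probability measure on a Polish space $S$, and let $L$ be an $\R^d$-valued L\'evy process with triplet $(\gamma,\Sigma,\nu)$. Let $\Lambda$ be a L\'evy basis on $S\times\R$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$. That is, $\Lambda$ is independently scattered and $\Lambda(B)$ has the law of $L_t$ for $t=(\pi\otimes\mathrm{Leb})(B)$, see \cite{RR89}. We assume throughout that
\[
\int\|x\|^2\,\nu(dx)<\infty,
\]
and put $\mu=\E[L_1]$ and $\Sigma_L=\Sigma+\int xx'\,\nu(dx)$. A prime denotes transposition, and $c$ is a constant that may change from line to line.

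By the L\'evy--It\^o decomposition \cite[Theorem 2.1]{CS19}, the centered basis is the sum of a Gaussian basis and an independent part $\int x\,\tP(dx,\cdot)$. Here $\tP$ is a compensated Poisson random measure on $\R^d\times S\times\R$ with intensity $n=\nu\otimes\pi\otimes\mathrm{Leb}$. With $\Psi(y)=e^{\ii y}-1-\ii y$, we have for $\phi\in L^1(n)+L^2(n)$
\begin{equation}\label{poisson}
\E\exp\Big(\ii\int\phi\,d\tP\Big)=\exp\int\Psi(\phi)\,dn,\qquad \E\Big|\int\phi\,d\tP\Big|\le2\int|\phi|\,dn .
\end{equation}

Let $\mathcal H$ be the Hilbert space of row vector valued functions on $S\times\R$ with inner product $\langle g,h\rangle=\iint g\Sigma_Lh'\,ds\,\pi(da)$. The integral $I(g)$ of $g\in\mathcal H$ against the centered basis satisfies $\E[I(g)I(h)]=\langle g,h\rangle$. For $r\ge2$, we have $\E|I(g)|^r<\infty$ if and only if $\int|gx|^r\,dn<\infty$, by \cite[Theorem 25.3]{Sato}.

\begin{Definition}
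Let $f\in\mathcal H\setminus\{0\}$, $C\in\R$ and $f_t(a,s)=f(a,t-s)$. We call $X_t=C+I(f_t)$ an MMA process with kernel $f$, and write $\tilde X_t=I(f_t)$ and $D(k)=\Cov(X_0,X_k)=\langle f_0,f_k\rangle$.
\end{Definition}

Causality is not required. For $g,h\in\mathcal H$ the function $(gx)(hx)$ belongs to $L^1(n)$, so we can define
\begin{equation}\label{product}
J(g,h)=\int(gx)(hx)\,d\tP,\qquad U(g,h)=I(g)I(h)-\langle g,h\rangle-J(g,h).
\end{equation}
The variable $U(g,h)$ is the double integral of \cite{I56}. It has a finite variance even when $L$ has no fourth moment.

\begin{Lemma}\label{chaos}
The variable $U(g,h)$ is centered and square integrable. It is orthogonal to $I(\tilde g)$ for all $\tilde g\in\mathcal H$ and to $\int\phi\,d\tP$ for all $\phi\in L^2(n)$, and
\begin{equation}\label{UU}
\E[U(g,h)U(\tilde g,\tilde h)]=\langle g,\tilde g\rangle\langle h,\tilde h\rangle+\langle g,\tilde h\rangle\langle h,\tilde g\rangle .
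\end{equation}
\end{Lemma}

\begin{proof}
The processes $I^g_r=I(g1_{\{s\le r\}})$, $r\in\R$, are $L^2$-bounded martingales. Their predictable covariations $c^{g,h}_r=\E[I^g_rI^h_r]$ are deterministic and continuous, and $[I^g,I^h]_\infty=\langle g,h\rangle+J(g,h)$. Integration by parts gives $U(g,h)=\int I^g_{r-}\,dI^h_r+\int I^h_{r-}\,dI^g_r$. By the It\^o isometry, this variable is centered and square integrable, and the left-hand side of \eqref{UU} equals $\int d(c^{g,\tilde g}c^{h,\tilde h})+\int d(c^{g,\tilde h}c^{h,\tilde g})$. Each single integral in the statement is the terminal value of a martingale whose predictable covariation $\tilde c$ with $I^h$ is deterministic. Its covariance with $\int I^g_{r-}\,dI^h_r$ is therefore $\int\E[I^g_{r-}]\,d\tilde c_r=0$, and likewise for the other term.
\end{proof}

\section{Approximation properties of a mixed moving average process}\label{s3}

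Let $\Lambda_i$ be the restriction of the Gaussian basis and of $\tP$ to the time interval $(i-1,i]$, shifted to $(0,1]$. Let $(\varepsilon_i)_{i\in\Z}$ be independent standard normal variables, independent of $\Lambda$; they are needed in Section \ref{s5}. All stationary sequences below have the form $\eta_t=F((\Lambda_{t+i},\varepsilon_{t+i})_{i\in\Z})$ and are thus ergodic. We call $\eta$ local if $F$ depends on finitely many coordinates.

\begin{Definition}
For a centered square integrable sequence $\eta$, put $\|\eta\|_*=\sup_NN^{-1/2}\|\sum_{t=1}^N\eta_t\|_{L^2}$. We call $\eta$ approximable if it is a limit in $\|\cdot\|_*$ of centered square integrable local sequences.
\end{Definition}

\begin{Lemma}\label{clt}
If the components of a vector valued sequence $\eta$ are approximable, then the long-run covariance matrix $H=\lim_NN^{-1}\Cov(\sum_{t=1}^N\eta_t)$ exists and $N^{-1/2}\sum_{t=1}^N\eta_t\dto\mathcal N(0,H)$.
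\end{Lemma}

\begin{proof}
Approximable sequences form a vector space, so by the Cram\'er--Wold device we may take $\eta$ scalar. For local sequences the claim is the central limit theorem for finitely dependent sequences \cite[Theorem 6.4.2]{BD91}. The approximation holds in $L^2$ uniformly in $N$, so both assertions pass to the limit \cite[Proposition 6.3.9]{BD91}.
\end{proof}

For a function $\phi$ whose last argument is time, we write $\phi_t(\cdot,s)=\phi(\cdot,t-s)$ and $\bar\phi=\sum_{t\in\Z}\phi_t$. Let $n_1$ be the restriction of $n$ to $\{0<s\le1\}$. Since $\bar\phi$ is periodic in $s$,
\begin{equation}\label{period}
\sum_{l\in\Z}\int\phi_0\,\chi_l\,dn=\int\bar\phi\,\bar\chi\,dn_1
\end{equation}
whenever $\phi,\chi\ge0$ or $\overline{|\phi|},\overline{|\chi|}\in L^2(n_1)$.

\begin{Proposition}\label{approx}
Let $X$ be an MMA process with kernel $f$.
\begin{enumerate}[(i)]
\item If $\overline{|\phi|}\in L^2(n_1)$, then $(\int\phi_t\,d\tP)_t$ is approximable.
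\item The sequence $\tilde X$ is approximable, and $\sum_l|D(l)|<\infty$, if
\begin{equation}\label{C1}
\int_S\int_0^1\Big(\sum_{j\in\Z}\|f(a,j-s)\|\Big)^2ds\,\pi(da)<\infty .
\end{equation}
\item If $\sum_lD(l)^2<\infty$, then $(U(f_t,f_{t+k}))_t$ is approximable for every $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{period}, the norm $\|\cdot\|_*$ of the sequence in (i) is at most the $L^2(n_1)$-norm of $\overline{|\phi|}$. Apply this bound to $\phi(\cdot,u)1_{\{|u|>r\}}$ and let $r\to\infty$. Dominated convergence gives (i). The same argument gives (ii), because $|\langle f_0,f_l\rangle|\le\|\Sigma_L\|\iint\|f_0\|\|f_l\|\,ds\,\pi(da)$.

For (iii), associate with $g\in\mathcal H$ the function $\hat g(y)=\sum_je^{\ii jy}g_j1_{\{0<s\le1\}}$ on the circle. It takes values in the complexification of $\mathcal H$ and is square integrable for the normalized Lebesgue measure. Let $\|g\|_{(4)}$ be its $L^4$-norm. The numbers $\langle g_l,h_0\rangle$ are the Fourier coefficients of $\langle\hat g(y),\hat h(y)\rangle$. Parseval's identity therefore gives
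\[
\sum_l\langle g_l,h_0\rangle^2\le\|g\|_{(4)}^2\|h\|_{(4)}^2,\qquad \|f\|_{(4)}^4=\sum_lD(l)^2<\infty .
\]
By \eqref{UU} and the Cauchy--Schwarz inequality,
\[
\|(U(g_t,h_{t+k}))_t\|_*^2\le\sum_l\big(|\langle g_0,g_l\rangle\langle h_0,h_l\rangle|+|\langle g_0,h_{l+k}\rangle\langle h_k,g_l\rangle|\big)\le2\|g\|_{(4)}^2\|h\|_{(4)}^2 .
\]
Translation is continuous in the vector valued space $L^4$, so the Fej\'er means of $\hat f$ converge to $\hat f$ in $L^4$. They correspond to kernels with bounded support in time, for which the sequence in (iii) is local. Since $U$ is bilinear, (iii) follows.
\end{proof}

\section{Sample autocovariances of an MMA process}\label{s4}

We observe $X$ at the integers. The asymptotic variance of its sample variance is finite when
\begin{equation}\label{C2}
\E[X_0^4]<\infty\quad\text{and}\quad\sum_{l\in\Z}\Cov(\tilde X_0^2,\tilde X_l^2)<\infty .
\end{equation}
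We show that nothing more is needed. Put $\phi^k(x,a,u)=(f(a,u)x)(f(a,u+k)x)$.

\begin{Theorem}\label{acf}
An MMA process satisfies \eqref{C2} if and only if $\sum_lD(l)^2<\infty$ and $\overline{\phi^0}\in L^2(n_1)$. In this case, for every $m\ge0$, the components of $\eta_t=(\tilde X_t\tilde X_{t+k}-D(k))_{k=0,\dots,m}$ are approximable and $N^{-1/2}\sum_{t=1}^N\eta_t\dto\mathcal N(0,\Xi)$, where
\[
\Xi_{pq}=\int\overline{\phi^p}\;\overline{\phi^q}\,dn_1+\sum_{l\in\Z}\big(D(l)D(l+q-p)+D(l+q)D(l-p)\big).
\]
The matrix $\Xi$ is positive definite.
\end{Theorem}

\begin{proof}
By \eqref{product}, the $k$-th component of $\eta_t$ is $\int\phi^k_t\,d\tP+U(f_t,f_{t+k})$. Either set of conditions implies $\phi^0\in L^2(n)$, which is equivalent to $\E[X_0^4]<\infty$. Lemma \ref{chaos} then gives
\[
\Cov(\tilde X_0^2,\tilde X_l^2)=\int\phi^0_0\phi^0_l\,dn+2D(l)^2 .
\]
Both terms are non-negative, so \eqref{period} proves the equivalence. The Cauchy--Schwarz inequality gives $\overline{|\phi^k|}\le\overline{\phi^0}$. Hence Proposition \ref{approx} and Lemma \ref{clt} apply, and the formula for $\Xi$ follows from Lemma \ref{chaos} and \eqref{period}.

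For $v\in\R^{m+1}$, the double integrals contribute
\begin{equation}\label{posdef}
2\int\Big(\sum_{k=0}^mv_k\cos ky\Big)^2\|\hat f(y)\|^4\,dy
\end{equation}
to $v'\Xi v$, with $dy$ normalized, and the other contribution is non-negative. If $v\ne0$, the trigonometric polynomial has finitely many zeros. Since $f\neq0$, \eqref{posdef} is positive.
\end{proof}

\begin{Corollary}\label{joint}
Assume \eqref{C1}, \eqref{C2} and $\sum_lD(l)>0$. After centering, $(X_t,X_t^2,X_tX_{t+1},\dots,X_tX_{t+m})$ has approximable components and a positive definite long-run covariance matrix.
\end{Corollary}

\begin{proof}
We have $X_tX_{t+k}=C^2+C(\tilde X_t+\tilde X_{t+k})+\tilde X_t\tilde X_{t+k}$, which gives approximability. By Lemma \ref{chaos}, the long-run variance of $zX_t+\sum_kv_kX_tX_{t+k}$ is at least \eqref{posdef}. For $v=0$ it equals $z^2\sum_lD(l)$.
\end{proof}

\begin{Remark}
Condition \eqref{C2} holds in the setting of \cite[Corollary 4.2]{CS19}, as part of its conclusion, so Theorem \ref{acf} contains that result. For ordinary moving averages, \cite{CL13} requires square summable autocovariances for the kernel $|f|$ in place of $f$. If $d=1$ and $f\ge0$, then \eqref{C1} is equivalent to $\sum_lD(l)<\infty$.
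\end{Remark}

\section{Sample moments of the returns of an MMA SV model}\label{s5}

Let $L$ be a subordinator, and let $X_t=\int f_t\,d\Lambda$ for a causal kernel $f\ge0$ in $L^1\cap L^2(\pi\otimes\mathrm{Leb})$, $f\neq0$. For a Brownian motion $W$ independent of $\Lambda$, the returns and the integrated volatility are
\[
Y_t=\int_{t-1}^t\sqrt{X_s}\,dW_s,\qquad V_t=\int_{t-1}^tX_s\,ds,\qquad t\in\Z .
\]
By Tonelli's theorem, $V$ is an MMA process with kernel $\int_{u-1}^uf(a,v)\,dv$. Given $\Lambda$, the returns are independent and $\mathcal N(0,V_t)$ distributed, so we may assume that $Y_t=\sqrt{V_t}\,\varepsilon_t$. We consider
\begin{equation}\label{hsv}
\bh_t=\big(Y_t^2,\tfrac13Y_t^4,Y_t^2Y_{t+1}^2,\dots,Y_t^2Y_{t+m}^2\big)'=\big(\varepsilon_t^2V_t,\ \omega_{t,0}V_t^2,\dots,\omega_{t,m}V_tV_{t+m}\big)',
\end{equation}
where $\omega_{t,0}=\varepsilon_t^4/3$ and $\omega_{t,k}=\varepsilon_t^2\varepsilon_{t+k}^2$ for $k\ge1$. These multipliers are non-negative and have mean one.

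\begin{Lemma}\label{noise}
Let $(B_t)$ be a stationary sequence that depends only on $\Lambda$, and let $w_t=w(\varepsilon_t,\dots,\varepsilon_{t+m})$ be centered and square integrable.
\begin{enumerate}[(i)]
\item If $\E[B_0^2]<\infty$, then $(B_tw_t)$ is approximable and is orthogonal to all square integrable functions of $\Lambda$.
\item If $\E|B_0|^q<\infty$ for some $q\in(1,2)$, then $\sum_{t=1}^NB_tw_t=o_P(N^{1/q})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sequence $(w_t)$ is $m$-dependent, so $\E[(\sum_{t\le N}B_tw_t)^2\,|\,\Lambda]\le c\sum_{t\le N}B_t^2$. Apply this with $B_t-\E[B_t|\Lambda_{t-r},\dots,\Lambda_{t+r}]$ in place of $B_t$ and let $r\to\infty$ to obtain approximability. Orthogonality follows by conditioning on $\Lambda$. For (ii), note that $\max_{t\le N}|B_t|=o_P(N^{1/q})$. Hence $\sum_{t\le N}B_t^2\le\max_{t\le N}|B_t|^{2-q}\sum_{t\le N}|B_t|^q=o_P(N^{2/q})$.
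\end{proof}

\begin{Theorem}\label{sv}
If $V$ satisfies \eqref{C1} and \eqref{C2}, then $N^{-1/2}\sum_{t=1}^N(\bh_t-\E[\bh_t])\dto\mathcal N(0,H)$, where the long-run covariance matrix $H$ is positive definite.
\end{Theorem}

\begin{proof}
Corollary \ref{joint} applies to $\E[\bh_t|\Lambda]=(V_t,V_t^2,\dots,V_tV_{t+m})'$, since $V$ has non-negative autocovariances. Lemma \ref{noise}(i) applies to $\bh_t-\E[\bh_t|\Lambda]$. The two sequences are orthogonal, so their long-run covariance matrices add up. Lemma \ref{clt} concludes the proof.
\end{proof}

\section{Generalized method of moments for the two supOU models}\label{s6}

From now on $d=1$, $S=(0,\infty)$ and $\sigma^2=\Sigma_L>0$. The next assumption and Assumption \ref{A2} below are in force throughout this section.

\begin{Assumption}\label{A1}
We have $\pi(da)=c_\pi a^{\alpha-1}e^{-a/b}\,da$ with $\alpha>1$, $b>0$ and $c_\pi=1/(\Gamma(\alpha)b^\alpha)$.
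\end{Assumption}

The restriction $\alpha>1$ is needed for the process to exist. In the notation of \cite{CS19}, $a=-A$, $b=-B$ and $\alpha=\alpha_\pi$. A general sampling mesh reduces to mesh one by a rescaling that multiplies the parameters by known constants.

We treat the two models together, using an MMA process $Z_t=C+I(f_t)$.
\begin{itemize}
\item For the \emph{supOU process}, $Z=X$, $f(a,u)=e^{-au}1_{\{u\ge0\}}$, $\bh_t=(X_t,X_t^2,\dots,X_tX_{t+m})'$ and $\omega_{t,k}=1$.
\item For the \emph{supOU SV model}, $L$ is a subordinator, $Z=V$, $f(a,u)=\int_{u-1}^ue^{-av}1_{\{v\ge0\}}\,dv$, and $\bh_t$ and $\omega_{t,k}$ are as in \eqref{hsv}.
\end{itemize}
The factor $1/3$ in \eqref{hsv} is absent in \cite{CS19}; it only rescales the weight matrix. The last $m+1$ components of $\bh_t$ are $\bh_{t,k}=\omega_{t,k}Z_tZ_{t+k}$, $k=0,\dots,m$. With $\theta=(\mu,\vartheta)$ and $\vartheta=(\sigma^2,\alpha,b)$, we have
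\[
\E[\bh_t]=\bh(\theta):=\big(C,C^2+D(0),\dots,C^2+D(m)\big)',\qquad C=\frac{\mu}{b(\alpha-1)},
\]
\begin{equation}\label{Dk}
D(k)=\int_0^\infty\varphi_k(a)\,w_\vartheta(a)\,da,\qquad w_\vartheta(a)=\tfrac12\sigma^2c_\pi a^{\alpha-2}e^{-a/b}.
\end{equation}
Here $\varphi_k(a)=2a\int f(a,u)f(a,u+k)\,du$. This equals $e^{-ak}$ for the supOU process. In the SV model it equals $\int_0^1\int_0^1e^{-a|k+u-v|}\,du\,dv$, that is,
\[
\varphi_0(a)=\frac{2(a-1+e^{-a})}{a^2},\qquad\varphi_k(a)=\frac{e^{-a(k-1)}(1-e^{-a})^2}{a^2}\quad(k\ge1).
\]
In both cases $D(k)\sim c_Dk^{1-\alpha}$ as $k\to\infty$, with $c_D=\sigma^2b^{-\alpha}/(2\alpha-2)$.

Put $\bg_N(\theta)=N^{-1}\sum_{t=1}^N\bh_t-\bh(\theta)$. The GMM estimator $\hat\theta_N=(\hat\mu_N,\hat\vartheta_N)$ is any measurable minimizer of $\bg_N(\theta)'\Omega_N\bg_N(\theta)$ over a set $\Theta$. We use the vectors $\be=(1,0,\dots,0)'$ and $\bu=(0,1,\dots,1)'$ in $\R^{m+2}$, and $e_1=(1,0,0,0)'$.

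\begin{Assumption}\label{A2}
The set $\Theta\subset\R\times(0,\infty)\times(1,\infty)\times(0,\infty)$ is compact and contains the true parameter $\theta_0=(\mu,\vartheta_0)$ in its interior. The weight matrices $\Omega_N$ are symmetric, positive semidefinite and converge in probability to a constant matrix $\Omega$. One of the following holds.
\begin{itemize}
\item[(W1)] $m\ge2$ and $\Omega$ is positive definite.
\item[(W2)] $m\ge3$, $\Omega_N\bu=0$ for all $N$, and the kernel of $\Omega$ is $\R\bu$.
\end{itemize}
\end{Assumption}

Case (W1) is the setting of \cite{STW15,CS19}. An example of (W2) is the quadratic form $(z,v_0,\dots,v_m)\mapsto z^2+\sum_{k=1}^m(v_k-v_0)^2$.

\subsection{Identifiability}

Let $G(\theta)$ be the Jacobian matrix of the smooth map $\bh(\theta)$.

\begin{Proposition}\label{ident}
The following holds in both models.
\begin{enumerate}[(i)]
\item If $m\ge2$, then $\theta\mapsto\bh(\theta)$ is injective and $G(\theta)$ has rank four.
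\item If $m\ge3$, then $\bh(\theta)-\bh(\tilde\theta)\in\R\bu$ implies $\theta=\tilde\theta$, and $G(\theta)\tau\in\R\bu$ implies $\tau=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We can use $(C,\vartheta)$ as coordinates, and $C$ is the first entry of $\bh(\theta)$. It thus suffices to show that the maps
\[
\vartheta\mapsto(D(k))_{k=0,1,2}\qquad\text{and}\qquad\vartheta\mapsto(D(k)-D(k+1))_{k=0,1,2}
\]
are injective and have injective derivatives. Put $y=1-e^{-a}\in(0,1)$. In the SV model, $a-1+e^{-a}=\sum_{j\ge2}y^j/j$, so that
\[
\varphi_0=2\varphi_1\sum_{j\ge0}\frac{y^j}{j+2},\qquad\varphi_0-\varphi_1=2y\varphi_1\sum_{j\ge0}\frac{y^j}{j+3},\qquad\varphi_k=(1-y)^{k-1}\varphi_1\quad(k\ge1).
\]
In each of the four cases, the three functions integrated against $w_\vartheta$ therefore have the same span as $\varrho$, $\varrho y$ and $\varrho\chi(y)$, where $\varrho$ and $\chi$ are as follows.
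\begin{center}
\begin{tabular}{|l|l|l|}
\hline
&$(\varphi_k)_{k\le2}$&$(\varphi_k-\varphi_{k+1})_{k\le2}$\\
\hline
supOU&$\varrho=1,\quad\chi=y^2$&$\varrho=y,\quad\chi=y^2$\\
supOU SV&$\varrho=\varphi_1,\quad\chi=\sum_jy^j/(j+2)$&$\varrho=y\varphi_1,\quad\chi=\sum_jy^j/(j+3)$\\
\hline
\end{tabular}
\end{center}
Note that $\varrho>0$ and that $\chi$ is strictly convex on $(0,1)$.

Let $v$ be a continuous integrable function on $(0,\infty)$ with at most two zeros. We claim that $v$ is not orthogonal to this span. If $v$ does not change sign, take $\varrho$. If it changes sign once, at $y=y_1$, take $\varrho(y-y_1)$. If it changes sign at $y_1$ and $y_2$, take $\varrho$ times the difference between $\chi$ and its secant through $y_1$ and $y_2$. In each case the product with $v$ has constant sign and finitely many zeros, which proves the claim.

A function $c_0+c_1\log a+c_2a$ with $(c_0,c_1,c_2)\ne0$ has at most two zeros, by Rolle's theorem. If $\vartheta\ne\tilde\vartheta$, then $\log w_\vartheta-\log w_{\tilde\vartheta}$ is such a function. The claim with $v=w_\vartheta-w_{\tilde\vartheta}$ gives injectivity. The derivative of $\log w_\vartheta$ in a direction $(\tau_1,\tau_2,\tau_3)\ne0$ is also such a function: $c_1=\tau_2$, $c_2=\tau_3/b^2$, and $c_0=\tau_1/\sigma^2$ if $\tau_2=\tau_3=0$. The $\varphi_k$ are bounded, so \eqref{Dk} can be differentiated under the integral sign. The claim with $v=\partial_\tau w_\vartheta$ shows that the derivatives are injective.
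\end{proof}

For the supOU process, the injectivity in (i) is due to \cite{STW15}. For the SV model it proves Assumption 6.5 of \cite{CS19}. A dimension count shows that the bounds on $m$ cannot be lowered.

\subsection{Expansion of the estimator}

Put $G=G(\theta_0)$. By Proposition \ref{ident}, the matrix $M=(G'\Omega G)^{-1}G'\Omega$ is well defined under both (W1) and (W2). Let $\hat C_N$ be the first component of $N^{-1}\sum_{t\le N}\bh_t$, and define
\[
\theta_N^*=\big(b(\alpha-1)\hat C_N,\ \vartheta_0\big)=\theta_0+b(\alpha-1)(\hat C_N-C)e_1 .
\]
Centering at $\theta_N^*$ removes the fluctuation of the sample mean. The last three coordinates of $\hat\theta_N-\theta_N^*$ are $\hat\vartheta_N-\vartheta_0$. Moreover,
\[
\bg_N(\theta_N^*)=(0,\delta_{N,0},\dots,\delta_{N,m})',\qquad\delta_{N,k}=\frac1N\sum_{t=1}^N\bh_{t,k}-\hat C_N^2-D(k).
\]

\begin{Lemma}\label{lin}
The estimator $\hat\theta_N$ is consistent. There are random matrices $M_N$ and $M_N^*$, both converging to $M$ in probability, such that with probability tending to one
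\[
\hat\theta_N-\theta_0=M_N\bg_N(\theta_0),\qquad\hat\theta_N-\theta_N^*=M_N^*\bg_N(\theta_N^*).
\]
Under (W2), $M_N^*\bu=0$.
\end{Lemma}

\begin{proof}
By the ergodic theorem, $\bg_N(\theta_0)\to0$ and $\theta^*_N\to\theta_0$ almost surely. The objective function thus converges in probability, uniformly on $\Theta$, to $(\bh(\theta)-\bh(\theta_0))'\Omega(\bh(\theta)-\bh(\theta_0))$. This continuous function vanishes only at $\theta_0$, by Proposition \ref{ident}, and consistency follows. With probability tending to one we therefore have
\begin{equation}\label{foc}
G(\hat\theta_N)'\Omega_N\bg_N(\hat\theta_N)=0 .
\end{equation}
For $\theta\in\{\theta_0,\theta_N^*\}$ write $\bg_N(\hat\theta_N)=\bg_N(\theta)-G_N(\hat\theta_N-\theta)$, where $G_N=\int_0^1G(\theta+r(\hat\theta_N-\theta))\,dr\to G$. The matrices $(G(\hat\theta_N)'\Omega_NG_N)^{-1}G(\hat\theta_N)'\Omega_N$ have the required properties.
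\end{proof}

We next reduce $\delta_{N,k}$ to a single Poisson integral. Put $p_k(a,u)=f(a,u)f(a,u+k)$, and let $K_Np(a,s)=\sum_{t=1}^Np(a,t-s)$ for any kernel $p$. We write $K_N^\omega p_k$ and $\bar p_k^{\,\omega}$ for the sums $K_Np_k$ and $\bar p_k$ with the $t$-th term multiplied by $\omega_{t,k}$. Finally, let
\[
T_N=\sum_{t=1}^N\tilde Z_t=I(K_Nf),\qquad R_{N,k}=\int x^2K_N^\omega p_k\,d\tP,\qquad\rho_N=\Big(N\sum_{l=1}^Nl^{2-2\alpha}\Big)^{1/2}.
\]
Then $\rho_N\ge\sqrt N$, and $\rho_N\ge\sum_{l\le N}l^{1-\alpha}$ by the Cauchy--Schwarz inequality. The order of $\rho_N$ is $\sqrt N$ for $\alpha>3/2$, $\sqrt{N\log N}$ for $\alpha=3/2$, and $N^{2-\alpha}$ for $\alpha<3/2$. Since $\alpha(2-\alpha)<1$,
\begin{equation}\label{rho}
\rho_N=o(N^{1/\alpha})\qquad\text{for }1<\alpha<2 .
\end{equation}

\begin{Lemma}\label{kernel}
We have $0\le p_k\le f\le1$ and $\bar f\le2+1/a$. Uniformly in $(a,s)$,
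\begin{equation}\label{bar}
\bar f=\frac1a+O(1),\qquad\bar p_k=\frac1{2a}+O(1).
\end{equation}
For $p\in\{f,p_0,\dots,p_m\}$,
\begin{equation}\label{edge}
\iint|K_Np-\bar p\,1_{\{0<s\le N\}}|\,ds\,\pi(da)=O(\rho_N).
\end{equation}
The bound \eqref{edge} also holds in expectation for $K_N^\omega p_k$ and $\bar p_k^{\,\omega}$.
\end{Lemma}

\begin{proof}
The functions $f(a,\cdot)$ and $p_k(a,\cdot)$ take values in $[0,1]$ and have total variation at most $2$ and $4$. Their integrals are $1/a$ and $\varphi_k(a)/(2a)$, and $0\le1-\varphi_k(a)\le(k+1)a$. A Riemann sum of mesh one differs from the integral by at most the total variation. This proves the assertions up to \eqref{bar}.

For fixed $a$, the substitution $u=t-s$ bounds the inner integral in \eqref{edge} by
\[
\int_0^\infty p(a,u)\sum_{t\in\Z}|1_{(0,N]}(t)-1_{(0,N]}(t-u)|\,du\le2\int_0^\infty f(a,u)\min(u,N)\,du .
\]
The same bound holds in expectation with the multipliers. Since $f(a,u)\le e^{-a(u-1)_+}$, we have $\int f(a,u)\,\pi(da)\le c(1+u)^{-\alpha}$. The left-hand side of \eqref{edge} is thus at most $c\sum_{l\le N}l^{1-\alpha}$.
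\end{proof}

\begin{Proposition}\label{reduce}
For all $\alpha>1$ and $k=0,\dots,m$,
\[
N(\hat C_N-C)=T_N+O_P(\sqrt N),\qquad N\delta_{N,k}=R_{N,k}+O_P(\rho_N).
\]
\end{Proposition}

\begin{proof}
The first relation follows from Lemma \ref{noise}(i). As $\Var(T_N)\le N\sum_{|l|<N}D(l)=O(N\rho_N)$, it implies $N\hat C_N^2=NC^2+2CT_N+O_P(\rho_N)$. Put $J_{t,k}=J(f_t,f_{t+k})$. By \eqref{product},
\[
B_{t,k}:=Z_tZ_{t+k}-J_{t,k}=C^2+D(k)+C(\tilde Z_t+\tilde Z_{t+k})+U(f_t,f_{t+k})
\]
is square integrable. By \eqref{UU} and $D(l)\le c(1+|l|)^{1-\alpha}$, the sum $\sum_{t\le N}U(f_t,f_{t+k})$ has variance $O(\rho_N^2)$. Lemma \ref{noise}(i) gives $\sum_{t\le N}(\omega_{t,k}-1)B_{t,k}=O_P(\sqrt N)$. Since $R_{N,k}=\sum_{t\le N}\omega_{t,k}J_{t,k}$, we obtain
\begin{equation}\label{raw}
\sum_{t=1}^N\bh_{t,k}=N(C^2+D(k))+2CT_N+R_{N,k}+O_P(\rho_N).
\end{equation}
Subtracting $N\hat C_N^2+ND(k)$ completes the proof.
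\end{proof}

\subsection{Asymptotic normality}

\begin{Theorem}\label{short}
Assume (W1). The following holds in both models.
\begin{enumerate}[(i)]
\item If $\alpha>2$ and $\int x^4\,\nu(dx)<\infty$, then the long-run covariance matrix $H$ of $(\bh_t)$ is positive definite and
\[
\sqrt N\bg_N(\theta_0)\dto\mathcal N(0,H),\qquad\sqrt N(\hat\theta_N-\theta_0)\dto\mathcal N(0,MHM').
\]
\item If $\alpha\le2$ or $\int x^4\,\nu(dx)=\infty$, then $\sqrt N\bg_N(\theta_0)$ is not tight. The constant weights $\Omega_N=\Omega$ for which $\sqrt N(\hat\theta_N-\theta_0)$ is tight lie in a proper linear subspace of the symmetric matrices. For $m=2$ there are none.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $\alpha>2$ we have $\bar p_0\le\bar f\le2+1/a\in L^2(\pi)$. Hence $Z$ satisfies \eqref{C1}, and by Theorem \ref{acf} also \eqref{C2}. Corollary \ref{joint} with Lemma \ref{clt}, or Theorem \ref{sv}, gives the first limit. Lemma \ref{lin} gives the second.

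(ii) Suppose that $\sqrt N\bg_N(\theta_0)$ is tight. Then $T_N/\sqrt N$ is tight, so there is $z>0$ with $|\E[e^{\ii zT_N/\sqrt N}]|\ge1/2$ for all $N$. Fix $r>0$. On $\{|x|\le r,\ a\ge1/r\}$ the function $xK_Nf$ is bounded uniformly in $N$. Using \eqref{poisson} and $1-\cos y\ge y^2/4$ for $|y|\le1$, we get for large $N$
\[
\log2\ge\frac{z^2}4\Big(\Sigma+\int_{|x|\le r}x^2\,\nu(dx)\Big)\int_{1/r}^\infty\frac1N\int_0^N(K_Nf)^2\,ds\,\pi(da).
\]
The inner average is at least $(N^{-1}\int_0^NK_Nf\,ds)^2$, which tends to $a^{-2}$. Fatou's lemma and $r\to\infty$ yield $\int a^{-2}\,\pi(da)<\infty$, that is, $\alpha>2$.

Now $\rho_N=O(\sqrt N)$, so $R_{N,0}/\sqrt N$ is tight by \eqref{raw}. For $a\ge1$ we have $K_N^\omega p_0\le3\max_{t\le N}\omega_{t,0}=o_P(\sqrt N)$. Dropping the non-negative cross terms gives
\[
\int_1^\infty\!\!\int(K_N^\omega p_0)^2\,ds\,\pi(da)\ge c_0\sum_{t=1}^N\omega_{t,0}^2,\qquad c_0=\int_1^\infty\!\!\int p_0^2\,du\,\pi(da)>0,
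\]
and $N^{-1}\sum_{t\le N}\omega_{t,0}^2\to\E[\omega_{0,0}^2]\ge1$. We apply \eqref{poisson} conditionally on $(\varepsilon_t)$ and find, for all $z,r>0$,
\[
\limsup_N|\E[e^{\ii zR_{N,0}/\sqrt N}]|\le\exp\Big(-\frac{c_0z^2}4\int_{|x|\le r}x^4\,\nu(dx)\Big).
\]
Tightness forces $\int x^4\,\nu(dx)<\infty$. This proves the first assertion.

Let $\Omega_N=\Omega$. Since $G(\cdot)$ is smooth and $\bg_N(\theta_0)\to0$, equation \eqref{foc} gives
\begin{equation}\label{const}
G'\Omega\bg_N(\theta_0)=(G'\Omega G+o_P(1))(\hat\theta_N-\theta_0).
\end{equation}
By the first assertion, the vectors $v$ for which $\sqrt Nv'\bg_N(\theta_0)$ is tight form a proper subspace $\mathcal T$ of $\R^{m+2}$. By \eqref{const}, $\sqrt N(\hat\theta_N-\theta_0)$ is tight if and only if the range of $\Omega G$ lies in $\mathcal T$. This is a non-trivial linear condition on $\Omega$. It cannot hold for $m=2$, when $\Omega G$ is invertible.
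\end{proof}

Part (i) extends Theorems 6.2 and 6.4 of \cite{CS19} and proves their Assumptions 6.4 and 6.6. With the singular weights (W2), the condition on $\alpha$ disappears.

\begin{Theorem}\label{all}
Assume (W2) and $\int x^4\,\nu(dx)<\infty$. In both models and for every $\alpha>1$,
\[
\sqrt N(\hat\theta_N-\theta_N^*)\dto\mathcal N(0,\tilde M\tilde H\tilde M'),
\]
where $\tilde M$ consists of the last $m$ columns of $M$, and $\tilde H$ is the long-run covariance matrix of $(\bh_{t,k}-\bh_{t,0})_{k=1,\dots,m}$. In particular, $\sqrt N(\hat\vartheta_N-\vartheta_0)$ is asymptotically normal, and its limiting covariance matrix is positive definite.
\end{Theorem}

\begin{proof}
The increments $\nabla_t=Z_{t+1}-Z_t$ form a centered MMA process. Since $f(a,\cdot)$ has total variation at most $2$, its kernel satisfies $\sum_j|f(a,j+1-s)-f(a,j-s)|\le2$. Hence $\nabla$ satisfies \eqref{C1} and \eqref{C2}, whatever the value of $\alpha$. From $2(Z_tZ_{t+k}-Z_t^2)=Z_{t+k}^2-Z_t^2-(Z_{t+k}-Z_t)^2$ we get
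\[
\sum_{t=1}^N(Z_tZ_{t+k}-Z_t^2)=-\frac12\sum_{|j|<k}(k-|j|)\sum_{t=1}^N\nabla_t\nabla_{t+|j|}+O_{L^2}(1),\qquad k=1,\dots,m .
\]
The main term is an invertible triangular transformation of the sums $\sum_t\nabla_t\nabla_{t+j}$, $0\le j<m$, to which Theorem \ref{acf} applies. In the SV model the multipliers add an orthogonal approximable sequence, by Lemma \ref{noise}(i). Thus $\tilde H$ exists and is positive definite, and
\begin{equation}\label{diff}
\sqrt N(\delta_{N,k}-\delta_{N,0})_{k=1,\dots,m}\dto\mathcal N(0,\tilde H).
\end{equation}
By Lemma \ref{lin}, $\hat\theta_N-\theta_N^*=M_N^*(\bg_N(\theta_N^*)-\delta_{N,0}\bu)$ with probability tending to one, and the convergence follows.

The first column of $G$ is a multiple of $\be+2C\bu$. As $MG=I_4$ and $M\bu=0$, the last three rows of $M$ have rank three and annihilate $\be$ and $\bu$. These two vectors and the last $m$ unit vectors form a basis. So the last three rows of $\tilde M$ have rank three, which gives positive definiteness.
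\end{proof}

\subsection{Long memory and heavy tails}

We return to positive definite weights and describe the limits in the situation of Theorem \ref{short}(ii).

\begin{Theorem}\label{long}
Assume (W1). The following holds in both models.
\begin{enumerate}[(i)]
\item Let $1<\alpha<2$ and $\int|x|^{2\alpha}\,\nu(dx)<\infty$. Then
\[
N^{1-1/\alpha}(\hat\theta_N-\theta_N^*)\dto S_2\,M\bu .
\]
If also $\Sigma=0$ and $\int|x|^\alpha\,\nu(dx)<\infty$, as is always the case in the SV model, then
\[
N^{1-1/\alpha}(\hat\theta_N-\theta_0)\dto b(\alpha-1)S_1e_1+S_2\,M\bu .
\]
The limits are $\alpha$-stable and, with $z_1=0$ for the first assertion,
\[
\log\E[e^{\ii(z_1S_1+z_2S_2)}]=c_\pi\int_\R\int_0^\infty\Psi\big(y(z_1x+z_2x^2/2)\big)\,y^{-1-\alpha}\,dy\,\nu(dx).
\]
\item Let $\alpha=2$ and $\int x^4\,\nu(dx)<\infty$. Then $\sqrt{N/\log N}\,(\hat\theta_N-\theta_0)\dto bS_1e_1+S_2\,M\bu$, where $(S_1,S_2)$ is centered normal and
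\[
\Var(z_1S_1+z_2S_2)=\frac1{b^2}\Big(\Sigma z_1^2+\frac12\int(z_1x+z_2x^2/2)^2\,\nu(dx)\Big).
\]
\item Let $\nu(\{x^2>y\})$ be regularly varying as $y\to\infty$ with index $-q$, where $1<q<\min(\alpha,2)$. Choose $c_N$ with $N\nu(\{x^2>c_N\})\to1$. Then $(N/c_N)(\hat\theta_N-\theta_N^*)\dto M(0,\mathbf S')'$, where $\mathbf S\in\R^{m+1}$ is $q$-stable with
\[
\log\E[e^{\ii v'\mathbf S}]=\E\int_0^\infty\!\!\int_0^1\Phi\Big(\sum_kv_k\bar p_k^{\,\omega}\Big)\,ds\,\pi(da),\qquad\Phi(z)=\int_0^\infty\Psi(zy)\,qy^{-1-q}\,dy .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $c_N=N^{1/\alpha}$ in (i) and $c_N=\sqrt{N\log N}$ in (ii). In all three cases $\rho_N=o(c_N)$; see \eqref{rho}, and note that in (iii) $c_N$ is regularly varying with index $1/q>\max(1/2,1/\alpha)$. By Lemma \ref{lin} and Proposition \ref{reduce}, it suffices to find the limits of $T_N/c_N$ and $R_{N,k}/c_N$.

\emph{Parts (i) and (ii).} We have $\E|Z_0|^{2\alpha}<\infty$, so $J_{t,k}=Z_tZ_{t+k}-B_{t,k}$ has a finite moment of order $\alpha$. By Lemma \ref{noise}, replacing the multipliers by one changes $R_{N,k}$ by $o_P(c_N)$, and we do so. Fix $z_1\in\R$ and $v\in\R^{m+1}$, and put
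\[
g_x=z_1xf+x^2\sum_kv_kp_k,\qquad z_2=\sum_kv_k,\qquad w=z_1x+z_2x^2/2 .
\]
By \eqref{poisson}, the logarithm of $\E\exp(\ii(z_1T_N+\sum_kv_kR_{N,k})/c_N)$ is
\begin{equation}\label{cf}
-\frac{z_1^2\,\Sigma\,\Var(T_N)}{2\sigma^2c_N^2}+\int\Upsilon_N(x)\,\nu(dx),\qquad\Upsilon_N(x)=\iint\Psi(K_Ng_x/c_N)\,ds\,\pi(da).
\end{equation}
The first term vanishes in (i), where $z_1\Sigma=0$. In (ii) it tends to $-z_1^2\Sigma/(2b^2)$, because $\Var(T_N)\sim2c_DN\log N$.

Fix $x$. Since $\Psi$ is Lipschitz, \eqref{edge} gives $\Upsilon_N(x)=N\int\int_0^1\Psi(\bar g_x/c_N)\,ds\,\pi(da)+o(1)$. By \eqref{bar}, $\bar g_x=w/a+O(1)$. The derivative of $\Psi$ at $y$ has modulus at most $|y|$, so replacing $\bar g_x$ by $w/a$ causes an error of at most $cNc_N^{-2}\int(1+1/a)\,\pi(da)=o(1)$. The substitution $y=1/(ac_N)$ now gives
\[
\Upsilon_N(x)=c_\pi Nc_N^{-\alpha}\int_0^\infty\Psi(wy)\,y^{-1-\alpha}e^{-1/(bc_Ny)}\,dy+o(1).
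\]
In (i) this converges to $c_\pi\int_0^\infty\Psi(wy)y^{-1-\alpha}\,dy$. In (ii) the integral is $-\frac12w^2\log c_N+O(1)$, so $\Upsilon_N(x)\to-w^2/(4b^2)$.

It remains to dominate $\Upsilon_N$. We have $|g_x|\le\tilde wf$ with $\tilde w=|z_1x|+x^2\sum_k|v_k|$. In (ii), $|\Upsilon_N(x)|\le\tilde w^2\Var(T_N)/(2\sigma^2c_N^2)\le c\tilde w^2$. In (i) we use $|\Psi(y)|\le2\psi(|y|)$ with $\psi(y)=\min(y,y^2)$. The function $\psi(y)/y$ is non-decreasing, $K_Nf\le2+1/a$ and $\int K_Nf\,ds=N/a$. Together with $\pi(\{2+1/a>y\})\le cy^{-\alpha}$ for all $y>0$, this yields
\[
|\Upsilon_N(x)|\le2N\int\psi\Big(\frac{\tilde w(2+1/a)}{c_N}\Big)\,\pi(da)\le c\,\tilde w^\alpha\int_0^\infty y^{-\alpha}\,d\psi(y)\le c\,\tilde w^\alpha .
\]
In each case $\tilde w^\alpha$ is $\nu$-integrable, so we may pass to the limit in \eqref{cf}. The limit depends on $v$ only through $z_2$. Hence $(R_{N,0},\dots,R_{N,m})/c_N\dto(S_2,\dots,S_2)$, jointly with $T_N/c_N\dto S_1$ whenever $z_1\ne0$ is allowed.

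\emph{Part (iii).} By \eqref{poisson} and Lemma \ref{kernel}, we may replace $K_N^\omega p_k$ by $\bar p_k^{\,\omega}1_{\{0<s\le N\}}$ in $R_{N,k}$. Put $\zeta=\sum_kv_k\bar p_k^{\,\omega}$. Given $(\varepsilon_t)$, the logarithm of the conditional expectation of $\exp(\ii\sum_kv_kR_{N,k}/c_N)$ is then
\begin{equation}\label{cf2}
\frac1N\sum_{i=1}^N\int_0^\infty\!\!\int_{i-1}^i\Phi_N(\zeta)\,ds\,\pi(da),\qquad\Phi_N(z)=N\int\Psi(zx^2/c_N)\,\nu(dx).
\end{equation}
Choose $r$ with $q<r<\min(\alpha,2)$. We have $|\Psi(y)|\le2\min(|y|,|y|^r)$. By regular variation and Karamata's theorem \cite[Section 1.6]{BGT87}, $\Phi_N\to\Phi$ pointwise and $|\Phi_N(z)|\le c(|z|+|z|^r)$. Minkowski's inequality gives $\E|\zeta(a,s)|^r\le c(2+1/a)^r$, which is $\pi$-integrable. By stationarity and dominated convergence, replacing $\Phi_N$ by $\Phi$ changes \eqref{cf2} by a term that tends to zero in $L^1$. The ergodic theorem shows that \eqref{cf2} converges in probability to the stated constant. Bounded convergence concludes the proof.
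\end{proof}

\begin{Remark}
If $\nu\ne0$, the rates in (i) and (ii) are exact for $\hat\vartheta_N$ unless the last three coordinates of $M\bu$ all vanish. This never happens for $m=2$, because then $M=G^{-1}$ and $\bu$ is not a multiple of the first column of $G$. For $m\ge3$ these coordinates are rational in $\Omega$ and tend to their values for $m=2$ as $\Omega\to\mathrm{diag}(I_4,0)$. They therefore vanish together only on a Lebesgue null set.
\end{Remark}

\begin{Remark}
Exceptional weights in Theorem \ref{short}(ii) do occur. Let $L$ be a standard Poisson process, $3/2<\alpha\le2$ and $m\ge3$. Since $\bar p_k-\bar f/2$ is bounded, Lemmas \ref{noise} and \ref{kernel} give $R_{N,k}=T_N/2+O_P(\sqrt N)$. By \eqref{raw}, $N\bg_N(\theta_0)=T_N\mathbf v+O_P(\sqrt N)$ with $\mathbf v=\be+(2C+\frac12)\bu$. By Proposition \ref{ident}(ii), $\mathbf v$ is not in the range of $G$, so $G'\Omega\mathbf v=0$ for some positive definite $\Omega$. For this weight, which depends on $\theta_0$, \eqref{const} shows that $\sqrt N(\hat\theta_N-\theta_0)$ is tight.
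\end{Remark}

Without jumps we have $S_2=0$, and the double integrals determine the limit. The result parallels Hosking's \cite{Ho96} for linear processes.

\begin{Theorem}\label{gauss}
Consider the supOU process with $\nu=0$ and assume (W1).
\begin{enumerate}[(i)]
\item If $\alpha>3/2$, then $\sqrt N(\hat\theta_N-\theta_N^*)\dto M(0,\mathbf S')'$ with $\mathbf S\sim\mathcal N(0,\Xi)$ and $\Xi$ as in Theorem \ref{acf}.
\item If $\alpha=3/2$, then $\sqrt{N/\log N}\,(\hat\theta_N-\theta_N^*)\dto S_0\,M\bu$ with $S_0\sim\mathcal N(0,4c_D^2)$.
\item If $1<\alpha<3/2$, then $N^{\alpha-1}(\hat\theta_N-\theta_N^*)\dto S_0\,M\bu$ with
\[
S_0=c_D\Big(\sum_{j\ge1}\lambda_j(\xi_j^2-1)-\frac2{(2-\alpha)(3-\alpha)}\Big).
\]
Here the $\xi_j$ are independent standard normal, and the $\lambda_j$ are the eigenvalues of the operator with kernel $|u-v|^{1-\alpha}$, compressed to the functions of mean zero in $L^2[0,1]$.
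\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{lin}, it suffices to study
\[
N\delta_{N,k}=\sum_{t=1}^N(\tilde X_t\tilde X_{t+k}-D(k))-T_N^2/N+O_P(1),
\]
where $T_N^2/N=O_P(\sum_{l\le N}l^{1-\alpha})$. In (i) this term is $o_P(\sqrt N)$ and Theorem \ref{acf} applies. In (ii) and (iii) we only need the limit of $\delta_{N,0}$, by \eqref{diff}, which does not involve the weights. Let $\Gamma_N=(D(t-s))_{t,s\le N}$.

In (ii), $T_N^2/N=O_P(\sqrt N)$. The sum $\sum_{t\le N}(\tilde X_t^2-D(0))$ is distributed as $\sum_j\lambda_{N,j}(\xi_j^2-1)$, with $\lambda_{N,j}$ the eigenvalues of $\Gamma_N$. We have $\max_j\lambda_{N,j}\le\sum_{|l|<N}D(l)=O(\sqrt N)$ and $\sum_j\lambda_{N,j}^2\sim2c_D^2N\log N$. Lyapunov's theorem gives the claim.

In (iii), $N\delta_{N,0}=\sum_{t\le N}(X_t-\hat C_N)^2-ND(0)$ is distributed as $\sum_j\lambda_{N,j}(\xi_j^2-1)-\Var(T_N)/N$, where now the $\lambda_{N,j}$ are the eigenvalues of $\Gamma_N$ compressed to vectors with sum zero. The step kernels $N^{\alpha-1}D(\lceil Nu\rceil-\lceil Nv\rceil)$ converge to $c_D|u-v|^{1-\alpha}$ for $u\ne v$. They are dominated by $c|u-v|^{1-\alpha}$, so they converge in $L^2([0,1]^2)$. Integration gives $N^{\alpha-3}\Var(T_N)\to2c_D/((2-\alpha)(3-\alpha))$. The compressed operators converge in Hilbert--Schmidt norm, so their ordered eigenvalues $N^{\alpha-2}\lambda_{N,j}$ converge to $c_D\lambda_j$ in $\ell^2$. This proves (iii).
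\end{proof}

For the supOU process, a Gaussian part or very active small jumps slow down $\hat\mu_N$ further. The underlying limit of the sample mean is the discrete-time form of a result in \cite{GLT19}.

\begin{Proposition}\label{mean}
Consider the supOU process with $1<\alpha<2$ and $\int|x|^{2\alpha}\,\nu(dx)<\infty$, and assume (W1). Suppose that $t^{-1/\beta}L_t\dto S_\beta$ as $t\downarrow0$, where $S_\beta$ is non-degenerate and $\alpha<\beta\le2$. (If $\Sigma>0$, this holds with $\beta=2$ and limit $\mathcal N(0,\Sigma)$.) Then
\[
N^{(\alpha-1)/\beta}(\hat\mu_N-\mu)\dto b(\alpha-1)\kappa^{1/\beta}S_\beta,\qquad\kappa=c_\pi\int_0^\infty\!\!\int_\R k(y,r)^\beta y^{\alpha-1}\,dr\,dy,
\]
where $k(y,r)=\int_0^1e^{-y(v-r)}1_{\{v\ge r\}}\,dv$.
\end{Proposition}

\begin{proof}
Put $\lambda_N=N^{(\alpha-1)/\beta}$. By Theorem \ref{long}(i), $\hat\mu_N-\mu=b(\alpha-1)T_N/N+o_P(1/\lambda_N)$. Let $\Phi_0$ and $\Phi_\beta$ be the cumulant functions of $L_1-\mu$ and $S_\beta$. Then $\lambda^{-\beta}\Phi_0(\lambda z)\to\Phi_\beta(z)$ locally uniformly as $\lambda\to\infty$. Hence $\Phi_\beta$ is positively homogeneous of degree $\beta$ and, the variance being finite, $|\Phi_0(z)|\le c|z|^\beta$.

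The cumulant function of $\lambda_NT_N/N$ is $\iint\Phi_0(z\lambda_NK_Nf/N)\,ds\,\pi(da)$. The region $a>1$ contributes $O(N^{\alpha-\beta})$. With $a=y/N$, $s=Nr$ and $k_N(y,r)=K_Nf(a,s)/N$, the rest equals
\[
c_\pi\int_0^N\!\!\int_\R\lambda_N^{-\beta}\Phi_0(z\lambda_Nk_N)\,y^{\alpha-1}e^{-y/(bN)}\,dr\,dy .
\]
We have $k_N\to k$ and $k_N\le c\min(1,1/y)e^{y\min(r,0)}1_{\{r\le1\}}$ for $y\le N$. The $\beta$-th power of this bound is integrable against $y^{\alpha-1}\,dr\,dy$, since $1<\alpha<\beta$. The limit is therefore $\kappa\Phi_\beta(z)$.
\end{proof}

\begin{Remark}
If the fourth moment is finite, Theorems \ref{short}, \ref{long} and \ref{gauss} give the limit law of $\hat\vartheta_N$ for every L\'evy basis and every $\alpha>1$. In the SV model they give the limit law of the whole vector $\hat\theta_N$. In two situations we state no limit law. One concerns $\hat\mu_N$ for a supOU process with $\alpha<2$, $\Sigma=0$ and $\int|x|^\alpha\,\nu(dx)=\infty$, outside the setting of Proposition \ref{mean}. The other concerns infinite fourth moments not covered by Theorem \ref{long}, such as tails that are not regularly varying. Lemma \ref{lin} and Proposition \ref{reduce} remain valid in both.
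\end{Remark}

\end{document}
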